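\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UW}{\mathrm{UW}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Isom}{\mathrm{Isom}}

\title[Collapsed universal covers and virtual abelianness]{Nonnegative sectional curvature,\\ collapsed universal covers,\\ and virtual abelianness}
\author{Claude}
\date{Autonomous unpublished manuscript}

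\begin{document}

\begin{abstract}
Fukaya and Yamaguchi conjectured that the fundamental group of a nonnegatively curved $n$-manifold has an abelian subgroup of index at most $C(n)$. We prove a uniform index bound, in every dimension, when the universal cover collapses by at most two dimensions. No upper curvature bound is assumed, and the limit space may have boundary and arbitrary singularities. If a simply connected manifold collapses by at most one dimension, the bound holds for all its finite isometry groups.
\end{abstract}

\maketitle

This paper concerns the index of abelian subgroups in fundamental groups under a lower curvature bound. For a manifold with $\sec\ge0$, some abelian subgroup has finite index \cite{CG}. Fukaya and Yamaguchi expected much more.

\begin{conj}[\cite{FY}]\label{conj_FY}
If $M$ is a complete $n$-manifold with $\sec\ge0$, then $\pi_1(M)$ has an abelian subgroup of index at most $C(n)$.
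\end{conj}

With ``nilpotent'' in place of ``abelian'', this is a theorem of Kapovitch--Petrunin--Tuschmann \cite{KPT}, extended to $\mathrm{Ric}\ge0$ by Kapovitch--Wilking \cite{KW}. Abelian subgroups of bounded index have been found when the universal cover does not collapse. For closed manifolds this is due to Mazur--Rong--Wang \cite{MRW}. For open manifolds with $\mathrm{Ric}\ge0$ and escape rate different from $1/2$, Pan \cite{Pan} bounded the index in terms of $n$ and the Euclidean volume growth constant of the universal cover.

Collapse changes the picture. Bru\`e--Naber--Semola \cite{BNS} disproved the Ricci version of Conjecture \ref{conj_FY} for closed manifolds. They start from simply connected $4$-manifolds with $\mathrm{Ric}>0$ and isometric actions of the Heisenberg groups $H_3(\Z/k\Z)$. These manifolds collapse along circles, and the non-commutativity comes from the points where the circles degenerate. So the loss of one dimension is already enough, and any proof of Conjecture \ref{conj_FY} has to deal with singular fibers.

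We measure the loss of dimension by Urysohn widths. The width $\UW_q(N)$ is the infimum of all $w$ such that $N$ maps continuously to a $q$-dimensional polyhedron with fibers of diameter at most $w$. A positive lower bound on $\UW_{m-3}$ allows $m$-manifolds to collapse, but only to spaces of dimension at least $m-2$. Our main results are the following.

\begin{thmA}
Let $M$ be a closed $n$-manifold whose Riemannian universal cover is $\R^l\times N$, where $N$ is closed and has dimension $m\ge3$. Suppose that
$$\sec_N\ge-1,\qquad \diam(N)\le D,\qquad \UW_{m-3}(N)\ge w>0.$$
Then $\pi_1(M)$ has an abelian subgroup of index at most $C(n,D,w)$.
\end{thmA}

\begin{thmB}
Let $N$ be a closed simply connected $m$-manifold with
$$\sec_N\ge-1,\qquad \diam(N)\le D,\qquad \UW_{m-2}(N)\ge w>0.$$
Then every finite subgroup of $\Isom(N)$ has an abelian subgroup of index at most $C(m,D,w)$.
\end{thmB}

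Let us comment on the hypotheses. The splitting in Theorem A is automatic if $\pi_1(M)$ is finite, and also if $\sec\ge0$ \cite{CG}. In the latter case the index depends only on $n$ and a lower bound for $\UW_{m-3}(N)/\diam(N)$, and for an open manifold one applies the theorem to a soul. Simple connectivity is needed in Theorem B, as shown by Heisenberg nilmanifolds collapsing to a torus. Theorem B also shows that the circle collapse used in \cite{BNS} has no counterpart under a lower sectional curvature bound, in any dimension.

We do not prove Conjecture \ref{conj_FY} in full, because our constant depends on $w$. Remark \ref{rem_limit} explains where the argument stops.

We compare with earlier work on Conjecture \ref{conj_FY}. Besides the non-collapsed case \cite{MRW}, it is known in dimension four \cite{BNS4}. There are uniform bounds under positive pinching \cite{Rong}, for towers of fiber bundles \cite{KPT2}, and in the presence of suitable torus actions \cite{Wie}. Here the dimension is arbitrary, the curvature may be unbounded, and neither a global fibration nor a torus action is given.

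Here is the idea of the proof. Let $N_i\to X$ be a collapsing sequence of simply connected manifolds, and let $a,b$ be isometries of $N_i$ close to the identity whose commutator acts along the fibers. We lift $a$ and $b$ to the universal cover of a neighborhood of a regular fiber. The lifts generate a polycyclic group $\Lambda$, and these groups form a local system over the regular part of $N_i$. Its monodromy along the orbit of $b$ is conjugation by a power of the lift of $b$. Hence, if the local system extended over $N_i$, then $\Lambda$ would be virtually abelian, and this would force bounded powers of $a$ and $b$ to commute.

The main step is therefore to show that singular fibers create no monodromy (Theorem \ref{monodromy}). We do not classify them. Instead, we follow a hypothetical loop with nontrivial monodromy into iterated tangent cones $\R^j\times C$. If $\dim C\ge3$, a partially convex function pushes any disk off the axis $\R^j$, and the next tangent cone splits one more line. When $\dim C=2$, the manifold transversal to the axis has dimension at most four, and Poincar\'e duality gives a contradiction.

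Several ingredients have earlier sources. Convex functions built from many distance functions are due to Perelman \cite{Per}, and Kapovitch \cite[Theorem 6.1]{Kap} used them to estimate Morse indices in small balls of collapsing manifolds; Lemma \ref{connectivity} is a version of his estimate with a Euclidean factor. The passage to iterated tangent cones is Federer's dimension reduction. Transporting a fiber along loops is a theme of \cite{KPT}, and replacing an equivariant approximation by a homomorphism follows \cite{MRW}.

Section \ref{sec_pre} describes the local pieces of a collapsing sequence. In Section \ref{sec_gp} we move paths and disks away from singular strata. Section \ref{sec_mon} introduces the local system and proves that its monodromy is trivial. Theorems A and B are proved in Section \ref{sec_abel}.

\tableofcontents

\section{Preliminaries}\label{sec_pre}

\subsection{Limit spaces and strainers}

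Let $(N_i,p_i)\to(Y,p)$ be a Gromov--Hausdorff convergent sequence of complete $m$-manifolds with $\sec\ge-1$. The limit is an Alexandrov space; we refer to \cite{BGP} for the basic theory. We write
$$k=\dim Y\ge1,\qquad d=m-k.$$
Fix $\epsilon_i$-approximations $N_i\to Y$ with $\epsilon_i\to0$. A subset of $N_i$ \emph{lies over} $A\subseteq Y$ if its image is in the $\epsilon_i$-neighborhood of $A$. We pass to subsequences freely. Assertions about $N_i$ are meant for all large $i$, once the data in $Y$ have been fixed.

If $r_\nu\to0$ and $y_\nu\in Y$ is a bounded sequence, then $(r_\nu^{-1}Y,y_\nu)$ subconverges to a $k$-dimensional space of nonnegative curvature. The manifolds $r_\nu^{-1}N_{i(\nu)}$ have the same limit whenever $i(\nu)$ grows fast enough. We call this new sequence a \emph{blow-up}. Its lower curvature bounds tend to $0$.

Let $Y(\delta,s)$ be the set of points having a $(k-1,\delta)$-strainer of length greater than $s$, and let $Y(\delta)=\bigcup_{s>0}Y(\delta,s)$. These sets are open. Strained points are dense in every $k$-dimensional space, so compactness gives the following. For $\delta>0$ and a bounded part of $Y$, there is $\eta>0$ such that
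\begin{equation}\label{dense}
B_r(y)\cap Y(\delta,\eta r)\ne\emptyset\quad\text{for all $y$ in that part and all small $r$.}
\end{equation}

Suppose that $\delta$ is small in terms of $m$. By \cite[\S12]{BGP}, a point of $Y(\delta)\setminus\partial Y$ is $(k,\delta')$-strained, where $\delta'\to0$ as $\delta\to0$. We call such points \emph{regular}. Near a point of $Y(\delta)\cap\partial Y$, the strainer map and the distance to $\partial Y$ form an almost isometric chart with values in a half-space.

\begin{lem}\label{width}
If $N_i$ converges to a compact space $X$ of dimension $k$, then $\UW_k(N_i)\to0$.
\end{lem}

\begin{proof}
Cover $X$ by finitely many small closed sets with multiplicity at most $k+1$. Slight thickenings of them lift to an open cover of $N_i$ with the same multiplicity bound. The map to the nerve has small fibers.
\end{proof}

\subsection{Blocks}

We lift distance functions from $Y$ to $N_i$ and smooth them by Riemannian convolution \cite{GS}. Angle comparison shows that the lift of a strainer map is a submersion, as in \cite{Yam}, and Ehresmann's theorem then gives product structures. We use three kinds of compact subsets of $N_i$ obtained in this way, all called \emph{blocks}.

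(a) \emph{Regular blocks.} Let $y$ be a regular point, and let $\varphi_i$ be the lift of a strainer map to $\R^k$ vanishing at $y$. For small $t$, the set $V=\{|\varphi_i|\le t\}$ near $y$ is diffeomorphic to $D^k\times F$. The closed $d$-manifold $F$ is the \emph{regular fiber}.

(b) \emph{Boundary blocks.} Let $y\in Y(\delta)\cap\partial Y$ and $j=k-1$. Let $\varphi_i$ be the lift of a strainer map to $\R^j$ vanishing at $y$, and let $\rho_i$ be the lift of the distance to $\partial Y$.

(c) \emph{Conical blocks.} Suppose that $\sec_{N_i}\ge-o(1)$ and $Y=\R^j\times C$, where $C$ is a metric cone with vertex $o$ and $\dim C\ge2$. Let $\varphi_i$ be the lift of the projection to $\R^j$, defined by points tending slowly to infinity along the coordinate lines. Let $\rho_i$ be the lift of the distance to the \emph{axis} $\R^j\times\{o\}$.

In cases (b) and (c), the block and its \emph{shell} are
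$$V=\{|\varphi_i|\le t,\ \rho_i\le t\},\qquad S=\{|\varphi_i|\le t,\ s\le\rho_i\le t\},$$
where $0<s<t$, and $t$ is small in (b) and arbitrary in (c). The map $\varphi_i$ is a submersion on $V$, and $(\varphi_i,\rho_i)$ is a submersion on $S$. Therefore
$$V\cong D^j\times U,\qquad S\cong D^{j+1}\times\partial U,$$
where $U=V\cap\varphi_i^{-1}(0)$ is a compact $(m-j)$-manifold, the \emph{transversal}. In case (b), $\partial U$ is a regular fiber.

Blocks and shells are connected, since their limits are. Changing $s$ and $t$ does not change the homotopy type of $V$ or of $(V,S)$. Small blocks around the same point can be nested alternately. Hence an inclusion of two regular blocks is a homotopy equivalence, and so is an inclusion of two boundary blocks, together with their shells.

Consider a conical block with $\dim C=2$. The complement of the axis is contained in $Y(\delta)$, and $(\varphi_i,\rho_i)$ is locally a $(k-1)$-strainer map on the shell. The space of directions of $C$ at $o$ is a circle or a segment. Covering it by blocks of types (a) and (b), we see that
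\begin{equation}\label{link}
\text{$\partial U$ is an $F$-bundle over $S^1$,}\qquad\text{or}\qquad \partial U=U_1\cup_F U_2,
\end{equation}
where $U_1$ and $U_2$ are transversals of boundary blocks.

\begin{lem}\label{block_topology}
Every block has a virtually nilpotent fundamental group, and its total Betti number is at most $C(m)$.
\end{lem}

\begin{proof}
For $r\le1$, the image of $\pi_1(B_{\epsilon(m)r})\to\pi_1(B_r)$ is virtually nilpotent \cite{FY,KPT}, and the image of $H_*(B_r;\mathbb{Q})\to H_*(B_{5r};\mathbb{Q})$ has dimension at most $C(m)$ \cite{Gro}. The inclusion of a much smaller block into a given one is a homotopy equivalence and factors through such a pair of balls.
\end{proof}

\section{Paths and disks near singular strata}\label{sec_gp}

The number $d$ is arbitrary in this section.

\begin{lem}\label{connectivity}
Let $V$ be a conical block for $\R^j\times C$, with shell $S$. If $1\le q<\dim C$, then the pair $(V,S)$ is $q$-connected.
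\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_L$ be a maximal $\epsilon$-separated set of directions at $o$. Then $L\ge c\,\epsilon^{-q}$, where $c>0$ depends only on $C$. On the other hand, an $\epsilon/2$-separated set of unit vectors within distance $\epsilon/10$ of a $q$-dimensional subspace has at most $C(m)\epsilon^{-(q-1)}$ elements. Fix $\epsilon<1$ so small that $L$ exceeds this number.

To a ray from $p$ we associate the function $\beta=d(z_i,p_i)-d(z_i,\cdot)$ on $N_i$, where $z_i$ tends slowly to infinity over the ray. On bounded sets, $\mathrm{Hess}\,\beta\ge-o(1)$ in the barrier sense. Let $\beta_1,\dots,\beta_L$ correspond to the directions $\xi_\alpha$, and let $\beta'_1,\dots,\beta'_{2j}$ correspond to the coordinate rays of $\R^j$. Take the size $t$ of the block large, then take $\tau>0$ small, and put
$$G=\sum_{\alpha=1}^L e^{\beta_\alpha}-\tau\sum_{\alpha=1}^{2j}e^{-\beta'_\alpha}.$$

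\textbf{Claim 1:} On $V$, the trace of $\mathrm{Hess}\,G$ on every $(m-q)$-plane $P$ is positive.

By angle comparison, the gradients of the lower barriers of $\beta_1,\dots,\beta_L$ are $\epsilon/2$-separated unit vectors. They cannot all lie within $\epsilon/10$ of $P^\perp$. Since $\mathrm{Hess}\,e^\beta\ge e^\beta(d\beta\otimes d\beta-o(1))$, the first sum contributes at least $e^{-2t}\epsilon^2/100-o(1)$ to the trace. The second term contributes at least $-2j\tau e^{2t}-o(1)$. The claim follows for small $\tau$.

\textbf{Claim 2:} $\nabla G$ points into $V$ along $\{|\varphi_i|=t\}$ and out of $V$ along $\{\rho_i=t\}$.

The gradients of the $\beta_\alpha$ are almost orthogonal to the $\R^j$-directions, while the second term of $G$ converges to $-2\tau\sum_\alpha\cosh x_\alpha$. This gives the first assertion. On the axis, $\beta_\alpha=o(1)$. By almost convexity along minimal geodesics from the axis,
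$$\langle\nabla G,\nabla\rho_i\rangle\ge t^{-1}\sum_\alpha\beta_\alpha e^{\beta_\alpha}-o(1)\qquad\text{on }\{\rho_i=t\}.$$
Every summand is at least $-1$, and $\beta_\alpha\ge t/2$ for some $\alpha$. So the sum is positive when $t$ is large. This proves Claim 2.

Both claims survive Riemannian convolution (see \cite{Wu}), so we may assume that $G$ is a Morse function. By Claim 1, its critical points have index less than $m-q$. The points which converge to a critical point under the flow of $\nabla G$ thus form finitely many submanifolds of codimension greater than $q$. A generic $q$-cell avoids them, and by Claim 2 the flow carries it into $\{\rho_i=t\}$. The same applies to cells of lower dimension.
\end{proof}

\begin{lem}\label{paths}
Let $\delta>0$, let $A_0\subseteq Y(\delta)$ and $K\subseteq Y$ be compact, and let $W$ be a bounded open neighborhood of $K$. There is a compact set $A\subseteq W\cap Y(\delta)$ with the following property. Every path over $K$ with endpoints over $A_0$ is homotopic, over $W$ and with fixed endpoints, to a path over $A$.
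\end{lem}

\begin{proof}
Call a sequence of paths in $N_i$ \emph{bad in $W$} if, for each compact $A\subseteq W\cap Y(\delta)$, no such homotopy exists when $i$ is large. If the lemma fails, an exhaustion of $W\cap Y(\delta)$ produces a bad sequence $\sigma_i$.

\textbf{Claim:} There are $y\in W\setminus Y(\delta)$ and a blow-up converging to $T_yY$ which carries a bounded sequence of paths, with endpoints over a compact subset of $(T_yY)(\delta)$, that is bad in every bounded neighborhood.

Let $\eta$ be given by \eqref{dense} for $\delta/2$. Choose $R$ small and then $r\ll R$. Cut $\sigma_i$ into arcs of diameter less than $r$. Insert back-and-forth segments of length at most $2r$, so that all cutting points lie over $Y(\delta/2,\eta r)$. The first and last arcs lie over a fixed compact subset of $Y(\delta)$, because they are close to $A_0$. Each of the other arcs lies over one of finitely many balls $B_{10r}(y')$. Suppose that for each of these balls a single compact set worked for all its arcs, with homotopies over $B_R(y')$. Then $\sigma_i$ would not be bad. So there is a sequence of arcs over one ball $B_{10r}(y')$, with endpoints over $Y(\delta/2,\eta r)$, that is bad in $B_R(y')$.

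We repeat this with the new sequence; the number $\eta$ stays the same. We obtain radii with $r_{\nu+1}/r_\nu\to0$, points with $d(y_\nu,y_{\nu+1})\le20r_\nu$, and sequences of arcs over $B_{10r_\nu}(y_\nu)$ that are bad in $B_{r_{\nu-1}}(y_\nu)$. Let $y=\lim y_\nu$. Then $d(y,y_\nu)\le40r_\nu$, and badness implies $y\notin Y(\delta)$.

Choose $i(\nu)$ so large that the $\nu$-th arc cannot be moved, over $B_{r_{\nu-1}/2}(y_\nu)$, to lie over $Y((1-\frac1\nu)\delta,r_\nu/\nu)$. The corresponding blow-up converges to $T_yY$. Every compact subset of $(T_yY)(\delta)$ is eventually approximated by subsets of $Y((1-\frac1\nu)\delta,r_\nu/\nu)$, and $r_{\nu-1}/r_\nu\to\infty$. The claim follows.

Write $T_yY=\R^j\times C$, starting with $j=0$. The vertex is not $(k-1,\delta)$-strained, so no point of the axis is. In particular $\dim C\ge2$, and the endpoints of the bad paths stay away from the axis. By Lemma \ref{connectivity}, these paths are homotopic to paths in a shell. The new paths are bad in a neighborhood that misses the axis. Apply the Claim to them. It gives a point off the axis, whose tangent cone splits off $\R^{j+1}$. Repeating the argument increases $j$ indefinitely, which is impossible.
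\end{proof}

\begin{cor}\label{graphs}
Given $\delta>0$ and a compact $K\subseteq Y$, there is $\eta>0$ such that the following holds for each small $r$ and all large $i$. Any map of a finite graph to $N_i$ over $K$, with edges of diameter at most $r$, is homotopic to a map over $Y(\delta/2,\eta r)$. During the homotopy, each edge stays within $20r$ of its original position.
\end{cor}

\begin{proof}
Use \eqref{dense} to move the vertices by at most $2r$, so that they lie over $Y(\delta/4,\eta_0r)$. It remains to move each edge with its endpoints fixed. If no $\eta$ works, choose a counterexample with $\eta=1/\nu$, $r=r_\nu\to0$ and $i(\nu)$ large, and blow up around it. In the limit $Y'$, the endpoints lie over a compact subset of $Y'(\delta/2)$. Lemma \ref{paths} moves the edges, inside their unit neighborhoods, to lie over a compact subset of $Y'(\delta/2)$. This set has strainers of a uniform length, and they lift to $r_\nu^{-1}Y$; a contradiction.
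\end{proof}

\section{Local groups and their monodromy}\label{sec_mon}

Throughout this section, $N_i$ is oriented and $\delta=\delta(m)$ is small and fixed. We are given finite groups $\Phi_i$ of orientation preserving isometries of $N_i$, and isometries $a_i,b_i$, such that:
\begin{enumerate}
\item[(H1)] $a_i$ and $b_i$ normalize $\Phi_i$, and $[a_i,b_i]\in\Phi_i$;
\item[(H2)] the displacements of $a_i$, $b_i$ and of all elements of $\Phi_i$ tend to $0$, uniformly on bounded sets, and $|\Phi_i|\to\infty$;
\item[(H3)] either $d\le1$, or $d=2$ and $\Phi_i$ acts freely.
\end{enumerate}
These conditions pass to blow-ups if $i(\nu)$ is large enough. We often omit the index $i$. By (H2), we can define $\varphi_i$ and $\rho_i$ using distances to $\Phi$-invariant sets. Then all blocks, shells, fibers and transversals are $\Phi$-invariant. They are also orientable, since they have trivial normal bundles.

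\subsection{Transversals of low dimension}

For a block or a shell $V$, let $\Pi(V)$ be the group of all lifts of elements of $\Phi$ to the universal cover of $V$. It is an extension of $\Phi$ by $\pi_1(V)$.

\begin{lem}\label{fiber}
We have $d\in\{1,2\}$, the regular fiber is a torus $T^d$, and $\Pi(V)\cong\Z^d$ for a regular block $V$. In particular, $\Phi$ is abelian.
\end{lem}

\begin{proof}
An element of $\Phi$ that fixes $F$ pointwise also preserves $\varphi_i$, so its differential along $F$ is the identity. Thus $\Phi$ acts faithfully on $F$, preserving its orientation. This excludes $d=0$. If $d=1$, such an action on a circle is free. If $d=2$, then $F$ is $S^2$ or $T^2$ by Lemma \ref{block_topology}, and $S^2$ has no nontrivial free orientation preserving action. In both cases $F/\Phi$ is a torus, and its fundamental group is $\Pi(V)$.
\end{proof}

We recall that for a compact orientable $3$-manifold $U$, the kernel of $H_1(\partial U;\mathbb{Q})\to H_1(U;\mathbb{Q})$ has half the dimension of $H_1(\partial U;\mathbb{Q})$. See \cite{Hem} for this and for the loop and sphere theorems.

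\begin{lem}\label{boundary}
Let $U$ be the transversal of a boundary block. Then $\pi_1(\partial U)\to\pi_1(U)$ is either\\
(1) surjective, with kernel generated by a primitive element, or\\
(2) injective, with image of index $2$; in this case $d=2$ and $\pi_1(U)$ is torsion-free.
\end{lem}

\begin{proof}
By Lemma \ref{block_topology}, $\pi_1(U)$ is virtually nilpotent. If $d=1$, then $U$ is an orientable surface with one boundary circle, so it is a disk.

Let $d=2$. If $\partial U$ is compressible, then $U$ is the connected sum of a solid torus and a closed manifold. The latter is simply connected, since otherwise $\pi_1(U)$ would contain a free group of rank $2$. This is case (1). If $\partial U$ is incompressible, then $\pi_1(U)$ contains $\Z^2$ and is not a nontrivial free product. So $U$ is aspherical, and $\pi_1(U)$ is torsion-free and virtually $\Z^2$. Consider the finite cover given by the normal core of $\pi_1(\partial U)$. Its number of boundary tori is the index of $\pi_1(\partial U)$, and its fundamental group is $\Z^2$. By the fact recalled above, this number is $2$.
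\end{proof}

\begin{lem}\label{cone}
Let $U$ be the transversal of a conical block with $\dim C=2$, and let $K$ be the kernel of $\pi_1(\partial U)\to\pi_1(U)$. If $K$ is nontrivial, then $K\cong\Z$, and every regular or boundary block in the shell is $\pi_1$-injective in the shell.
\end{lem}

\begin{proof}
If $d=1$, then $\partial U$ is $T^2$ or $S^2$ by \eqref{link}. In the first case $K$ has rank one, and in the second it is trivial.

Let $d=2$, so that $\dim U=4$. Since $\Phi$ acts freely, $|\Phi|$ divides $\chi(U)$. By Lemma \ref{block_topology}, $\chi(U)$ is bounded, while $|\Phi_i|\to\infty$. Hence $\chi(U)=0$.

Let $U'$ be a connected finite cover of $U$, and let $\lambda:\pi_1(U')\to\C^*$ be a character. By Lemma \ref{connectivity}, $(U',\partial U')$ is $1$-connected. Duality gives $H_q(U';\C_\lambda)=0$ for $q\ge3$. Therefore the twisted Betti numbers satisfy
\begin{equation}\label{euler}
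b_2(U';\lambda)=b_1(U';\lambda)-b_0(U';\lambda).
\end{equation}
This is impossible if $U'$ is simply connected, so $\pi_1(U)$ is infinite.

Suppose that $\partial U=U_1\cup_FU_2$, with $U_1$ of type (1) in Lemma \ref{boundary}. Then $\pi_1(\partial U)$ is virtually cyclic. It is infinite, because it maps onto $\pi_1(U)$. Being the group of a closed orientable $3$-manifold, it is $\Z$ or $\Z_2*\Z_2$. Neither has a proper infinite quotient, so $K$ is trivial.

In the remaining cases of \eqref{link}, the blocks in the shell are $\pi_1$-injective, and $\pi_1(\partial U)$ is a torsion-free extension of $\Z$ or $\Z_2*\Z_2$ by $\Z^2$. It has Hirsch length $3$. So $K$ is torsion-free of Hirsch length at most $2$, and we only need to exclude length $2$.

In that case we can choose $U'$ with $\pi_1(U')=\Z$. Then $b_1(U';\lambda)=b_0(U';\lambda)$ for all $\lambda$. By \eqref{euler} and duality, $H_2(U',\partial U';\C_\lambda)=0$. Hence
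$$H_1(K\rtimes\Z;\C_\lambda)=H_1(\partial U';\C_\lambda)\longrightarrow H_1(U';\C_\lambda)=H_1(\Z;\C_\lambda)$$
is injective for all $\lambda$. Its kernel is the space of $\Z$-coinvariants of $H_1(K;\C)\otimes\C_\lambda$. But $K$ is $\Z^2$ or the Klein bottle group, so $H_1(K;\C)\ne0$. The coinvariants are nonzero when $\lambda$ is the inverse of an eigenvalue of the $\Z$-action. This is a contradiction.
\end{proof}

\subsection{The local system}

Let $V$ be a block or a shell, with base point $x$. It is a deformation retract of a larger block or shell $V^+$, which contains a neighborhood of $V$ of a fixed size. By (H2), words of length at most $10$ in $a^{\pm1},b^{\pm1}$ and $\Phi$ map $V$ into $V^+$. Such words lift to maps $\widetilde V\to\widetilde V^+$ of universal covers. A lift extends uniquely to intermediate blocks, so lifts of short words can be composed.

Choose lifts $\tilde a,\tilde b$. By (H1), conjugation by them gives automorphisms $A,B$ of $\Pi(V)$, and $h_0=[\tilde a,\tilde b]$ belongs to $\Pi(V)$. Moreover, $[A,B]$ is conjugation by $h_0$.

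\begin{defn}
The \emph{local group} $\Lambda(V,x)$ is generated by $\Pi(V)$, $\tilde a$ and $\tilde b$, subject to the relations
$$\tilde ah\tilde a^{-1}=A(h),\qquad \tilde bh\tilde b^{-1}=B(h),\qquad[\tilde a,\tilde b]=h_0\qquad(h\in\Pi(V)).$$
\end{defn}

This is a semidirect product $(\Pi(V)\rtimes_B\Z)\rtimes\Z$, so there is an exact sequence
$$1\to\Pi(V)\to\Lambda(V,x)\to\Z^2\to1.$$
Other lifts differ from $\tilde a,\tilde b$ by elements of $\Pi(V)$ and define the same group. The construction is natural in the following ways.
\begin{enumerate}
\item[(N1)] An inclusion $V'\subseteq V$ induces a homomorphism $\Lambda(V',x)\to\Lambda(V,x)$. Its kernel and the index of its image are those of $\pi_1(V',x)\to\pi_1(V,x)$.
\item[(N2)] A path in $V$ identifies the local groups at its endpoints. A loop acts by conjugation by its class in $\pi_1(V,x)\subseteq\Lambda(V,x)$.
\item[(N3)] An isometry $g\in\langle a,b,\Phi\rangle$ induces $g_*:\Lambda(V,x)\to\Lambda(gV,gx)$, since conjugation by $g$ preserves $\Phi$, $a\Phi$ and $b\Phi$.
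\end{enumerate}

We consider groups up to commensurability. That is, an isomorphism means an isomorphism between subgroups of finite index, and two of them are identified if they agree on a subgroup of finite index. In this sense conjugation by $g$ is trivial exactly when the centralizer of $g$ has finite index. In particular,
\begin{equation}\label{cyclic}
\text{an infinite cyclic normal subgroup acts trivially by conjugation.}
\end{equation}

We now define a local system $\mathcal L$ of groups up to commensurability, on the part of $N_i$ over any given compact subset of $Y(\delta)$. On a regular block $V$, its stalk at $x$ is $\Lambda(V,x)$. Let $V$ be a boundary block with shell $S$. Regular blocks in $S$ are homotopy equivalent to $S$, so $\mathcal L$ has stalks $\Lambda(S,x)$ on $S$. We extend it to $V$ according to the two cases of Lemma \ref{boundary}.

In case (1), the kernel of $\pi_1(S)\to\pi_1(V)$ is infinite cyclic, and it is normal in $\Lambda(S,x)$ by (N1). By \eqref{cyclic} it has trivial monodromy. As $\pi_1(S)\to\pi_1(V)$ is onto, $\mathcal L$ extends uniquely to $V$. In case (2), $\Lambda(S,x)$ has index $2$ in $\Lambda(V,x)$, and we take $\Lambda(V,x)$ as the stalk.

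Inclusions between blocks of the same kind are homotopy equivalences, so these definitions agree on overlaps. For the same reason, the local system of a blow-up agrees with that of the original sequence.

\begin{thm}\label{monodromy}
Assume (H1)--(H3). Let $A\subseteq Y(\delta)$ be compact and let $R>0$. For all large $i$, the monodromy of $\mathcal L$ is trivial along every loop over $A$ that is contractible in $B_R(p_i)$.
\end{thm}

\begin{proof}
Call a sequence of disks in $N_i$ \emph{bad} if the disks lie over a compact set $K$, and their boundaries lie over a compact subset of $Y(\delta)$ and have nontrivial monodromy. Suppose that a bad sequence exists.

\textbf{Claim:} Every neighborhood of $K$ contains a point $y\notin Y(\delta)$ such that some blow-up converging to $T_yY$ carries a bad sequence.

Let $r$ be small. Triangulate the disks so that the image of each triangle has diameter at most $r$, and move the $1$-skeleton by Corollary \ref{graphs}. If $r$ is small enough, the boundary stays over a compact subset of $Y(\delta)$ during this homotopy, so its monodromy remains nontrivial. Now $\mathcal L$ is defined on the whole $1$-skeleton. Hence the boundary of some triangle has nontrivial monodromy. We obtain a bad sequence over a ball $B_{50r}(y')$ close to $K$, with boundaries over $Y(\delta/2,\eta r)$.

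Repeat this with rapidly decreasing radii $r_\nu$ and the same $\eta$. The centers $y_\nu$ converge to a point $y$ with $d(y,y_\nu)\le200r_\nu$. If $y$ belonged to $Y(\delta)$, then $\mathcal L$ would be defined on the small disks, and their boundaries would have trivial monodromy. Thus $y\notin Y(\delta)$. In the blow-up by $r_\nu^{-1}$, the disks stay bounded and their boundaries lie over a compact subset of $(T_yY)(\delta)$. This proves the claim.

Write $T_yY=\R^j\times C$, starting with $j=0$. No point of the axis is $(k-1,\delta)$-strained. So $\dim C\ge2$, and we can regard the bad disks as maps into $(V,S)$, for a conical block $V$ with shell $S$.

\textit{Case 1. $\dim C\ge3$.} By Lemma \ref{connectivity}, the disks can be moved into $S$ with their boundaries fixed. The Claim then gives a point off the axis, and a bad sequence over a cone that splits off $\R^{j+1}$. After finitely many steps we reach the next case.

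\textit{Case 2. $\dim C=2$.} Here $\mathcal L$ is defined on all of $S$. The boundary of a bad disk represents an element $\gamma$ of the kernel of $\pi_1(S)\to\pi_1(V)$, and $\gamma\ne1$ because its monodromy is nontrivial. By Lemma \ref{cone} and (N1), this kernel is an infinite cyclic normal subgroup of $\Lambda(S,x)$, and the stalks of $\mathcal L$ on $S$ inject into $\Lambda(S,x)$. By (N2), the monodromy along $\gamma$ is the restriction of conjugation by $\gamma$ in $\Lambda(S,x)$. This is trivial by \eqref{cyclic}; a contradiction.
\end{proof}

\section{Commuting powers and virtual abelianness}\label{sec_abel}

\begin{prop}\label{commute}
Let $N_i$ be closed simply connected $m$-manifolds with $\sec\ge-1$, converging to a compact space $X$ of positive dimension. Assume (H1)--(H3). Then for all large $i$, the group generated by $\Phi_i$, $a_i^{12}$ and $b_i^{12}$ is abelian.
\end{prop}

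\begin{proof}
Choose $y\in X$ with Euclidean tangent cone, and a compact neighborhood $A$ of the orbit $\Isom(X)\cdot y$ that consists of regular points. Fix a large $i$, a point $x\in N_i$ over $y$, and a regular block $V$ around $x$. Put $\Lambda=\Lambda(V,x)$. Every isometry of $N_i$ is close to an isometry of $X$, so the whole orbit of $x$ lies over $A$. Since $N_i$ is simply connected, Theorem \ref{monodromy} shows that all loops over $A$ have trivial monodromy.

\textbf{Claim:} Some positive power of $\tilde b$ has a centralizer of finite index in $\Lambda$.

Let $\sigma$ be a minimal geodesic from $x$ to $bx$. We choose the lift $\tilde b$ that moves the base point to the end of the lift of $\sigma$. Let $P_s$ be the transport of local groups along
$$\sigma_s=\sigma*b\sigma*\dots*b^{s-1}\sigma,$$
a path from $x$ to $b^sx$ that lies over $A$. By the definitions, $P_1^{-1}\circ b_*$ is conjugation by $\tilde b$. Transport commutes with $b_*$. Hence $P_s^{-1}\circ(b^s)_*$ is conjugation by $\tilde b^s$.

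Conjugation by $b$ permutes the finite set $\Phi\cup a\Phi$, so a positive power of $b$ commutes with $\Phi$ and $a$. As $\Isom(N_i)$ is compact, we can choose $s\ge1$ such that $b^s$ commutes with $\Phi$ and $a$ and is as close to the identity as we wish; here $i$ is fixed. Consider the lift of $b^s$ close to the identity. Its commutator with any of finitely many generators of $\Lambda$ is a deck transformation close to the identity, and is therefore trivial. This means that $(b^s)_*$ is the transport along the short segment from $x$ to $b^sx$. Closing $\sigma_s$ by this segment, we get a loop whose monodromy is conjugation by $\tilde b^{\pm s}$. This monodromy is trivial, which proves the claim.

The same holds for a lift $\tilde a$ of $a$. By (N2), each element of $\pi_1(V)$ also has a centralizer of finite index. So a subgroup of finite index in $\Lambda$ is generated by finitely many elements with this property. Thus $\Lambda$ is virtually abelian.

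By Lemma \ref{fiber}, $\Pi(V)\cong\Z^d$ with $d\le2$. The elements $\tilde a,\tilde b$ act on it with finite orders, and these orders divide $12$. Therefore $\tilde a^{12}$ and $\tilde b^{12}$ centralize $\Pi(V)$. Their commutator $h$ lies in $\Pi(V)$, and for a suitable $s\ge1$,
$$h^{s^2}=[\tilde a^{12s},\tilde b^{12s}]=1.$$
Since $\Pi(V)$ is torsion-free, $h=1$. Projecting these relations to $N_i$ completes the proof.
\end{proof}

For the index bounds we need two classical results.

\begin{thm}[\cite{Kaz}]\label{kazhdan}
Let $\Gamma$ be a discrete amenable group and let $\epsilon<1/200$. Suppose that $f:\Gamma\to U(q)$ satisfies $\|f(gh)-f(g)f(h)\|\le\epsilon$ for all $g,h$. Then $f$ is uniformly $2\epsilon$-close to a homomorphism.
\end{thm}

\begin{thm}[Jordan]\label{jordan}
Every finite subgroup of $U(q)$ has an abelian subgroup of index at most $C(q)$.
\end{thm}

We also use an elementary fact (see \cite{Pan}). If $\Gamma$ has $r$ generators and $|[\Gamma,\Gamma]|\le c$, then each generator has at most $c$ conjugates, so the center has index at most $c^r$.

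\begin{proof}[Proof of Theorems A and B]
In Theorem A, $\pi_1(M)$ is a subgroup of $\Isom(\R^l)\times\Isom(N)$, and its projection to the first factor is crystallographic. By Bieberbach's theorems, a subgroup $\Gamma$ of index at most $C(n)$ projects to a lattice of translations. The kernel $\Phi'$ of this projection is finite and acts freely on $N$. In Theorem B, let $\Gamma=\Phi'$ be the given finite group and put $l=0$. In both cases, $\Gamma$ acts on $N$ by isometries, $\Phi'$ acts faithfully, and $\Gamma/\Phi'\cong\Z^l$.

We argue by contradiction. Let $(N_i,\Gamma_i)$ be a sequence with fixed $m$ and $l$, for which the least index $J_i$ of an abelian subgroup of $\Gamma_i$ tends to infinity. We may assume that $N_i\to X$. By Lemma \ref{width}, $d\le2$ in Theorem A and $d\le1$ in Theorem B, and $X$ is not a point.

The group $\Isom(X)$ is a compact Lie group \cite{FY2}; embed it in some $U(q)$. Assign to each element of $\Gamma_i$ a nearby isometry of $X$. This map is a homomorphism up to an error tending to $0$. By Theorem \ref{kazhdan}, it is uniformly $o(1)$-close to a homomorphism $\theta_i:\Gamma_i\to U(q)$. In particular,
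\begin{equation}\label{small}
\text{if $\theta_i(g_i)\to1$, then the displacement of $g_i$ on $N_i$ tends to $0$ uniformly.}
\end{equation}

After passing to a subgroup of bounded index, we may assume that $\theta_i$ has abelian image. Indeed, $[\Gamma_i,\Gamma_i]$ is finite, so $\Gamma_i$ has a torsion-free central subgroup of finite index. It acts by scalars on each irreducible summand of $\theta_i$, and it injects into $\Z^l$. Twisting each summand by a character of $\Z^l$, we get a representation with finite image that agrees with $\theta_i$ on commutators. Now apply Theorem \ref{jordan}. We may also assume that $\Gamma_i$ preserves the orientation of $N_i$.

Put $\Phi_i=\Phi_i'\cap\ker\theta_i$. Then $\Gamma_i/\Phi_i$ is abelian. It is generated by $l+q$ elements, because $\Phi_i'/\Phi_i$ is a finite abelian subgroup of $U(q)$. If $|\Phi_i|$ were bounded along a subsequence, the center of $\Gamma_i$ would have bounded index. Thus $|\Phi_i|\to\infty$.

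For $\tau>0$, let $E_i(\tau)=\{g\in\Gamma_i:\|\theta_i(g)-1\|<\tau\}$. It generates a subgroup containing $\Phi_i$, whose index is at most the largest size of a $\tau$-separated subset of $U(q)$. Choose $\tau_i\to0$ so slowly that the subgroup $\Gamma'_i$ generated by $E_i(\tau_i)$ has index $o(J_i)$.

By \eqref{small}, conditions (H1)--(H3) hold for any choice of $a_i,b_i\in E_i(\tau_i)$. Proposition \ref{commute} therefore shows that, for all large $i$, the group generated by $\Phi_i$ and all twelfth powers of elements of $E_i(\tau_i)$ is abelian. Its index in $\Gamma_i'$ is at most $12^{l+q}$. This gives $J_i\le12^{l+q}\cdot o(J_i)$, a contradiction.
\end{proof}

\begin{rem}\label{rem_limit}
The restriction $d\le2$ is used in two ways. In Lemmas \ref{boundary} and \ref{cone}, it makes the transversals low-dimensional, so that their topology controls the loops that die in them. In Proposition \ref{commute}, it makes $\Pi(V)$ free abelian. Already for $d=3$, the quotient $F/\Phi$ can be a lens space. Then virtual abelianness of $\Lambda$ carries no information, and a finer invariant of the fiber would be needed for Conjecture \ref{conj_FY}.
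\end{rem}

\end{document}
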